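\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A dimensionless Hunt--Muckenhoupt--Wheeden theorem for the Riesz vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, up to the endpoint exponent, the weights for which the vector of Riesz transforms is bounded with a constant free of dimension. The condition is the uniform boundedness of the Poisson averages. If the Riesz vector is bounded on $L^p_w$, then so are these averages. If the averages are bounded on $L^p_w$, then the Riesz vector is bounded on $L^q_w$ for every $q>p$. Neither implication has a constant depending on the dimension, and the second fails for $q=p$. The condition is weaker than both the Poisson-$A_p$ and the classical $A_p$ condition. The proof requires dimension-free forms of Muckenhoupt's maximal theorem and of the Coifman--Fefferman inequality, which we establish. The Hardy--Littlewood maximal function is also discussed.
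\end{abstract}

\section{Introduction}

Let $w$ be a weight on $\R^n$, that is, a locally integrable function that is positive almost everywhere. The classical theory of weights consists of equivalences. For $1<p<\infty$, finiteness of
\[Q_p(w)=\sup_{B\text{ ball}}\langle w\rangle_B\langle w^{-1/(p-1)}\rangle_B^{p-1},\]
where $\langle\cdot\rangle_B$ is the mean over $B$, is necessary and sufficient for the boundedness on $L^p_w$ of the maximal function \cite{Mu}, of the Hilbert transform \cite{HMW} and of the Riesz vector $\vec R$ \cite{CF}, \cite[Ch.~V]{St3}. The optimal dependence on $Q_p(w)$ was found in \cite{Pe} for the Riesz transforms and in \cite{Hy} for general Calder\'on--Zygmund operators. The constants in these theorems depend on $n$.

Without weights, Stein \cite{St1} showed that the $L^p$ norm of $\vec R$ is bounded independently of $n$. The same was recently proved for its weak $(1,1)$ norm \cite{OSS}. Domelevo, Petermichl and Wittwer \cite{DPW} obtained a weighted form of Stein's theorem by averaging with the Poisson semigroup $P_t$. They proved $\|\vec R\|_{L^p_w}\le c_p\tilde Q_p(w)^{\max(1,1/(p-1))}$, where
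\[\tilde Q_p(w)=\sup_{x,t}P_tw(x)\,\big(P_t(w^{-1/(p-1)})(x)\big)^{p-1}.\]
Dahmani \cite{Da} carried the case $p=2$ to manifolds. Characteristics of this kind for other semigroups are used in \cite{PV,DKP,SZ}. Dimension-free maximal estimates for special weights, notably radial ones, are studied in \cite{DV,CS}.

The conditions $\tilde Q_p(w)\le C$ and $Q_p(w)\le C$ are both far from necessary for a dimension-free bound. It is observed in \cite{DPW} that $\tilde Q_2$ is infinite for some $A_2$ weights when $n\ge2$. For $w=|x|^{n/2}$ the classical characteristic $Q_2(w)$ tends to infinity with $n$, and yet we shall see that the norm of $\vec R$ on $L^2_w$ stays bounded. So one would like to know which weights admit dimension-free bounds at all.

This is the question we address. Recall that $Q_p(w)$ is the supremum of the $p$-th powers of the norms of the averaging operators $f\mapsto\langle f\rangle_B1_B$. We keep this meaning of the characteristic and give up its pointwise form. Set
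\begin{equation}\label{K}
K_p(w)=\sup_{t>0}\|P_t\|^p_{L^p_w\to L^p_w}.
\end{equation}
We prove, with constants independent of $n$, that
\[K_p(w)^{1/p}\lesssim\|\vec R\|_{L^p_w},\qquad \|\vec R\|_{L^q_w}\lesssim K_p(w)^{1+1/q}\quad(q>p).\]

A bound on $K_p(w)$ gives no dimension-free pointwise relation between the averages of $w$ and those of $w^{-1/(p-1)}$. The Bellman function and martingale arguments of the papers above are therefore unavailable, and so are covering lemmas. Our main tool is a soft stopping time that acts with a delay. It splits the maximal function into averages at single scales, applied to pieces of the function with small overlap. The starting point is a form of Hopf's maximal ergodic lemma, derived as in Kato's inequality. A passage from bounded averages to a maximal inequality is known for positive operators with positive inverse \cite{MT}, but the Poisson semigroup is not of that kind.

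From the maximal function to $\vec R$ we take the classical route through the sharp function \cite{FS,CoF}. Oscillation is measured by the semigroup, as in \cite{JM}, and estimated with Stein's identity for powers of a harmonic function \cite{St2}. The final level set argument is in the spirit of Str\"omberg \cite{Str}. The shape of the result, an equivalence on open ranges of exponents, recalls the unweighted criterion on manifolds in \cite{ACDH}.

We say at once what is not proved. The sufficiency is false for $q=p$, and we do not describe the weights that are admissible exactly at the critical exponent. We do not claim that the power $1+1/q$ is optimal. For Poisson-$A_p$ weights the bound of \cite{DPW} remains the quantitatively sharper one.

\section{Notation}

Let $A=\sqrt{-\Delta}$. The Riesz vector $\vec R=\nabla A^{-1}$ is the principal value convolution with $-c_nz/|z|^{n+1}$, where $c_n=\Gamma(\frac{n+1}2)\pi^{-(n+1)/2}$. By $\|\vec R\|_{L^p_w}$ we mean the best constant in
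\[\Big(\int|\vec Rf|^pw\Big)^{1/p}\le C\Big(\int|f|^pw\Big)^{1/p},\qquad f\in C_c^\infty(\R^n;\mathbb C).\]
Vectors and matrices carry the Euclidean norm of their entries, and $w(F)=\int_Fw$.

We use the Poisson semigroup and the resolvent,
\[P_t=e^{-tA},\qquad J_t=(1-t\Delta)^{-1}=\frac1t\int_0^\infty e^{-s/t}e^{s\Delta}\,ds,\]
and identify them with their kernels. Let $G$ be a standard Gaussian vector in $\R^n$, $\gamma$ a standard Gaussian variable and $\mathcal E$ an exponential variable of mean one, all independent. Then $P_t$ is the density of $tG/|\gamma|$, and $J_t$ is the density of $\sqrt{2t\mathcal E}\,G$. The formula $P_t(z)=c_nt(t^2+|z|^2)^{-(n+1)/2}$ shows that
\begin{equation}\label{mono}
P_s\le\frac st\,P_t\qquad(s\ge t).
\end{equation}
We write $Mf=\sup_tP_t|f|$ and $M_rf=(M|f|^r)^{1/r}$. For a kernel $k$ we put $k_\rho(z)=\rho^{-n}k(z/\rho)$.

Definition \eqref{K} is used for $1\le p<\infty$. Letting $t\to0$ shows that $K_p(w)\ge1$. Constants depend only on their subscripts, so $C$ is absolute.

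\section{Main results}

\begin{theorem}\label{main}
Let $w$ be a weight on $\R^n$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$, then $K_p(w)^{1/p}\le C\|\vec R\|_{L^p_w}$.
\item[(b)] If $1\le p<q<\infty$, then $\|\vec R\|_{L^q_w}\le C_{p,q}K_p(w)^{1+1/q}$.
\end{enumerate}
\end{theorem}

Part (b) rests on the next two theorems. They are dimension-free counterparts of Muckenhoupt's theorem and of the Coifman--Fefferman inequality.

\begin{theorem}\label{max}
If $1\le p<q<\infty$, then $\|M\|_{L^q_w}\le C_{p,q}K_p(w)^{1/q}$.
\end{theorem}

\begin{theorem}\label{cf}
Let $1\le p,q<\infty$ and $1<r\le2$. For $f\in C_c^\infty$,
\[\|\vec Rf\|_{L^q_w}\le C_{p,q,r}K_p(w)\,\|M_rf\|_{L^q_w}.\]
\end{theorem}

The characterization can be phrased in terms of sets. Let $\cW$ be any family of weights, whose dimensions may vary. Let $p(\cW)\in[1,\infty]$ be the infimum of the exponents $p\ge1$ for which there is a constant $D$ such that
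\begin{equation}\label{sets}
w(\{P_t1_F>\lambda\})\le D\lambda^{-p}w(F)
\end{equation}
for all $w\in\cW$, all $t,\lambda>0$ and all measurable $F$. This compares the weight of $F$ with the weight of the set of points that see $F$, from height $t$, with harmonic measure above $\lambda$.

\begin{corollary}\label{char}
Let $1<q<\infty$. Then $\sup_{w\in\cW}\|\vec R\|_{L^q_w}$ is finite if $q>p(\cW)$ and infinite if $q<p(\cW)$. The same holds for $M$.
\end{corollary}

The condition is implied by the usual ones, and it holds for many further weights.

\begin{theorem}\label{comp}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] $K_p(w)\le\tilde Q_p(w)$ and $K_p(w)\le C^pQ_p(w)$. Conversely, $Q_p(w)\le C_{n,p}K_p(w)$.
\item[(b)] If $u,v$ are positive superharmonic functions, then $K_p(uv^{1-p})=1$.
\end{enumerate}
\end{theorem}

In a fixed dimension the class $A_p$ is open in $p$ \cite{Mu}, so Theorem \ref{main} returns the classical characterization. Uniformly in the dimension, the endpoint is really lost.

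\begin{theorem}\label{endpoint}
Let $1<p<\infty$, $n\ge3$ and $w=|x|^{(p-1)(n-2)}$. Then $K_p(w)=1$ and $\|\vec R\|_{L^p_w}\ge\sqrt{(n-3)/2}$.
\end{theorem}

A version for the Hardy--Littlewood maximal function is given in Section \ref{balls}.

\section{The dimension-free estimate}

Theorem \ref{main}(b) follows from Theorems \ref{max} and \ref{cf}. Indeed, fix $r\in(1,2]$ with $q/r>p$. Then
\[\|\vec Rf\|_{L^q_w}\le C_{p,q}K_p(w)\,\big\|M|f|^r\big\|_{L^{q/r}_w}^{1/r}\le C_{p,q}K_p(w)^{1+1/q}\|f\|_{L^q_w}.\]
We prove these two theorems after some preparation.

\subsection{Three lemmata}

The first lemma lets us exchange one family of radial averages for another.

\begin{lemma}\label{kernels}
Let $k$ and $m$ be radial probability densities. Suppose that $k$ gives mass at least $\delta$ to an annulus $\{\rho_0\le|z|\le16\rho_0\}$. Suppose that $m$ is the density of $e^\xi Z$, where $Z$ is rotation invariant and $\xi$ is independent of $Z$, with a unimodal density bounded by $1$. Then $m\le\int_0^\infty k_\rho\,d\nu(\rho)$ almost everywhere, for a positive measure $\nu$ of mass at most $4/\delta$.
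\end{lemma}

\begin{proof}
We may take $\rho_0=1$. A radial density is determined by the density it induces for $\log|z|$, and dilations act on the latter by translation. Let $\psi$ and $\varphi$ be the densities induced by $k$ and $m$. Put $\varphi^*(s)=\sup_{0\le a\le\log16}\varphi(s+a)$. Then $\varphi^**\psi\ge\delta\varphi$, so we can take for $\nu$ the image of $\delta^{-1}\varphi^*(s)\,ds$ under the exponential map.

It remains to bound the mass. The function $\varphi$ is an average of translates of the density $\varphi_0$ of $\xi$. Hence $\int\varphi^*\le\int\varphi_0^*$, and by unimodality this is at most $1+\log16<4$.
\end{proof}

Both $P_t$ and $J_t$ can serve as $m$, since $-\log|\gamma|$ and $\frac12\log\mathcal E$ have log-concave densities bounded by $1$. Both can serve as $k$ with an absolute $\delta$, since the inequalities of Paley--Zygmund and Markov give $\frac12\le|G|/\sqrt n\le4$ with probability at least $\frac18$. Consequently
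\begin{equation}\label{PJ}
\sup_t\|J_t\|^p_{L^p_w}\le C^pK_p(w),\qquad Mf\le C\sup_tJ_t|f|.
\end{equation}

The second lemma is a standard case of Marcinkiewicz interpolation.

\begin{lemma}\label{marc}
Let $T$ be $M$ or one of the $P_t$, and let $1\le p<q<\infty$. If $w(\{T1_F>\lambda\})\le D\lambda^{-p}w(F)$ for all $F$ and $\lambda$, then $\|T\|^q_{L^q_w}\le C_{p,q}D$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $p(1+\eta)<q$, and let $F_j=\{2^j<|f|\le2^{j+1}\}$. If $T1_{F_j}(x)\le2^{(k-j)(1+\eta)}$ for all $j\ge k$, then $T|f|(x)\le C_\eta2^k$. Therefore
\[\sum_k2^{kq}w(\{T|f|>C_\eta2^k\})\le D\sum_j\sum_{k\le j}2^{kq+(j-k)p(1+\eta)}w(F_j)\le C_{p,q}D\int|f|^qw.\qedhere\]
\end{proof}

\begin{lemma}\label{grad}
Let $1<r\le2$. Let $b\ge0$ be bounded and not almost everywhere zero. Let $g$ be a bounded function with values in a Euclidean space, vanishing where $b$ vanishes. Then
\[(P_yb)^{r-2}|\nabla P_yg|^2\le C_r\,y^{-2}P_y(b^{r-2}|g|^2),\]
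where $b^{r-2}|g|^2$ is read as $0$ on $\{b=0\}$.
\end{lemma}

\begin{proof}
Put $\ell=2/(3-r)\in(1,2]$. Differentiating the Gaussian kernel gives
\[\partial_jP_yg(x)=y^{-1}\,\E\big[|\gamma|\,G_j\,g(x+yG/|\gamma|)\big].\]
Let $e_1,\dots,e_n$ be vectors with $\sum|e_j|^2=1$. Each coordinate of $\sum G_je_j$ is Gaussian, so Minkowski's inequality in $L^{\ell'/2}$ gives $\|\sum G_je_j\|_{\ell'}\le\|\gamma\|_{\ell'}$. Pairing $\partial_jP_yg$ with $e_j$, summing, and using H\"older's inequality, we get
\[|\nabla P_yg|\le\|\gamma\|_{\ell'}^2\,y^{-1}(P_y|g|^\ell)^{1/\ell}.\]
Since $2/\ell=1+(2-r)$, H\"older's inequality also gives $(P_y|g|^\ell)^{2/\ell}\le P_y(b^{r-2}|g|^2)\,(P_yb)^{2-r}$.
\end{proof}

\subsection{Proof of the maximal estimate}

\begin{proposition}\label{stop}
Let $1\le p<q<\infty$ and $0<\lambda<1$. If $f\in C_c^\infty$ and $0\le f\le1$, then
\[w\big(\{\sup_tJ_tf>3\lambda\}\big)\le C_{p,q}K_p(w)\,\lambda^{-q}\log(2/\lambda)\int f^qw.\]
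\end{proposition}

\begin{proof}
Put $g=f/\lambda$, $u_t=J_tg$ and $\tilde u_t=J_t^2g$. These functions are smooth, and $u_t(x)\to0$ as $t+|x|\to\infty$. We have
\begin{equation}\label{u}
u_t-t\Delta u_t=g,\qquad u_t=\frac1t\int_0^t\tilde u_s\,ds,\qquad|\nabla u_t|^2+|\Delta u_t|\le\frac2{\lambda^2t}.
\end{equation}
The second identity is checked on the multipliers. The last bound follows from the first identity and from $|\nabla e^{s\Delta}g|\le(\pi s)^{-1/2}\|g\|_\infty$.

For $v\ge0$ write $y=(v-1)_+$, and define
\[\theta(v)=\frac{y^3}{1+y^3},\qquad\Theta(v)=\int_0^v\theta,\qquad\phi(v)=\begin{cases}y^3,&y\le1,\\3y-2,&y\ge1.\end{cases}\]
The function $\theta$ is nondecreasing with values in $[0,1]$, and $\theta^q$ is $C^2$ with bounded first and second derivatives. The function $\phi$ is convex. Moreover
\begin{equation}\label{theta}
\theta\le\phi\le6(\theta+\Theta),\qquad v\theta(v)-\Theta(v)\ge\theta(v).
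\end{equation}
We abbreviate $\theta_t=\theta(u_t)$.

\emph{Step 1. A large average is produced by the part of $g$ that lies in $\{u_t>1\}$.} By \eqref{u} and \eqref{theta},
\[(1-t\Delta)\Theta(u_t)=\Theta(u_t)+(g-u_t)\theta_t-t\theta'(u_t)|\nabla u_t|^2\le g\theta_t-\theta_t.\]
Since $\Theta(u_t)\in C_c^2$, we may apply $J_t$ and obtain
\[\Theta(u_t)+J_t\theta_t\le J_t(g\theta_t).\]
In particular $J_t\theta_t\le J_t(g\theta_t)$ and $J_t\Theta(u_t)\le J_t^2(g\theta_t)$.

The operators $J_t$ and $J_t^2$ are averages of $e^{s\Delta}$ with densities $t^{-1}e^{-s/t}$ and $st^{-2}e^{-s/t}$. Hence both kernels are at most $2J_{2t}$. Jensen's inequality and \eqref{theta} now give
\begin{equation}\label{hopf}
\phi(\tilde u_t)\le J_t\phi(u_t)\le24\,J_{2t}(g\theta_t).
\end{equation}

\emph{Step 2. The stopping weights.} For a delay $N\ge2$, to be fixed in Step 3, put
\[a_t(x)=\int_t^\infty\theta_s(x)^q\,\frac{ds}s,\qquad\Pi_t=\exp(-a_{Nt}/q).\]
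One may think of descending through the scales and stopping at the rate $\theta_s^q$. Then $\Pi_t^q$ is the probability of not having stopped by scale $Nt$.

As $\theta\le1$, we have $a_{Nt}\ge(a_t-\log N)_+$. Using $a_t(x)$ as the variable of integration, we find that at every point
\begin{equation}\label{overlap}
\int_0^\infty\theta_t^q\,\Pi_t^q\,\frac{dt}t\le\int_0^\infty e^{-(a-\log N)_+}\,da=1+\log N.
\end{equation}
In the other direction, let $c=2^{-q}\log\frac32$. We claim that
\begin{equation}\label{gain}
\int_0^\infty\phi(\tilde u_t)^q\,\Pi_t^q\,\frac{dt}t\ge ce^{-c}\qquad\text{on }\{\sup_tu_t>3\}.
\end{equation}
Fix a point at which $u_{t_0}>3$. By \eqref{u}, $tu_t$ is nondecreasing. So $u_t\ge2$, and hence $\theta_t\ge\frac12$, for $t_0\le t\le\frac32t_0$. Thus $a_{t_0}\ge c$, and by continuity there is $T$ with $a_T=c$. Now use $\theta\le\phi$, the second identity in \eqref{u} and the convexity of $\phi^q$:
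\[c=\int_T^\infty\theta_t^q\,\frac{dt}t\le\int_T^\infty\int_0^t\phi(\tilde u_s)^q\,ds\,\frac{dt}{t^2}=\int_0^\infty\phi(\tilde u_s)^q\min(1,s/T)\,\frac{ds}s.\]
On the other hand $a_{Ns}\le a_s\le c+\log_+(T/s)$, so $\Pi_s^q\ge e^{-c}\min(1,s/T)$. This proves \eqref{gain}.

\emph{Step 3. The weight $\Pi_t$ can be moved inside the average.} For each $t>0$ we have $a_t\in C_c^2$. By \eqref{u},
\[|\nabla\theta_s^q|\le C_q\lambda^{-1}s^{-1/2},\qquad|\Delta\theta_s^q|\le C_q\lambda^{-2}s^{-1}.\]
Integrating over $s\ge Nt$ gives
\[|\nabla a_{Nt}|^2+|\Delta a_{Nt}|\le\frac{C_q}{\lambda^2Nt}.\]
Let $\beta=q/p>1$, so that $\Pi_t^{-\beta'}=\exp(a_{Nt}/(q-p))$. We choose $N=C_{p,q}\lambda^{-2}$, with $C_{p,q}$ so large that $\Delta\Pi_t^{-\beta'}\le(4t)^{-1}\Pi_t^{-\beta'}$. Then
\[(1-2t\Delta)\Pi_t^{-\beta'}\ge\tfrac12\Pi_t^{-\beta'},\qquad\text{hence}\qquad J_{2t}(\Pi_t^{-\beta'})\le2\Pi_t^{-\beta'}.\]
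By H\"older's inequality,
\begin{equation}\label{inside}
\Pi_t\,J_{2t}(f\theta_t)\le2\big(J_{2t}((f\theta_t\Pi_t)^\beta)\big)^{1/\beta}.
\end{equation}

\emph{Step 4. Summation over the scales.} Combine \eqref{gain}, \eqref{hopf} and \eqref{inside}, and integrate against $w$. Then use \eqref{PJ} at each scale, and finally \eqref{overlap}:
\begin{align*}
ce^{-c}\lambda^q\,w(\{\sup_tu_t>3\})&\le48^q\int_0^\infty\!\!\int\big(J_{2t}((f\theta_t\Pi_t)^\beta)\big)^pw\,dx\,\frac{dt}t\\
&\le48^qC^pK_p(w)\int f^q\Big(\int_0^\infty\theta_t^q\Pi_t^q\,\frac{dt}t\Big)w\,dx\\
&\le48^qC^pK_p(w)\,(1+\log N)\int f^qw.
\end{align*}
Since $1+\log N\le C_{p,q}\log(2/\lambda)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
By monotone convergence, Proposition \ref{stop} extends to indicators of open sets. By outer regularity it extends to indicators of all measurable sets. Fix $p<q_1<q_2<q$ and use the proposition with exponent $q_1$. Together with \eqref{PJ} it gives
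\[w(\{M1_F>\lambda\})\le C_{p,q}K_p(w)\lambda^{-q_2}w(F)\]
for $0<\lambda<1$. For $\lambda\ge1$ the set on the left is empty. Lemma \ref{marc} finishes the proof.
\end{proof}

\subsection{The oscillation of the Riesz vector}

The following pointwise estimate involves no weight.

\begin{proposition}\label{osc}
Let $1<r\le2$ and $0\le f\in C_c^\infty$, and put $h=\vec Rf$. For all $x\in\R^n$ and $t>0$,
\[P_t\big(|h-P_th(x)|^r\big)(x)\le C_r\,M(f^r)(x).\]
\end{proposition}

\begin{proof}
Assume $f\not\equiv0$. Fix $x$ and $t$, and put $\mathbf m=M(f^r)(x)$. On the upper half space let $U(z,y)=P_yf(z)>0$ and $V(z,y)=P_yh(z)$. Both are harmonic, bounded and continuous up to the boundary, and $\partial_yV=-\nabla_zU$. In this proof, $\nabla$ and $\Delta$ without a subscript act in all $n+1$ variables.

The Green function of the half space with pole $(x,\tau)$ is $\frac12\int_{|\tau-y|}^{\tau+y}P_\rho(x-z)\,d\rho$. Accordingly we write
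\[\cG_\tau(\Phi)=\frac12\int_0^\infty\int_{|\tau-y|}^{\tau+y}P_\rho\big(\Phi(\cdot,y)\big)(x)\,d\rho\,dy.\]
If $B$ is bounded and continuous on the closed half space, and $C^2$ and subharmonic inside, then the Riesz decomposition reads
\begin{equation}\label{green}
P_\tau\big(B(\cdot,0)\big)(x)=B(x,\tau)+\cG_\tau(\Delta B).
\end{equation}
Taking $B=U^r$ gives, for every $\tau>0$,
\begin{equation}\label{LP}
\cG_\tau\big(U^{r-2}|\nabla U|^2\big)\le\frac{\mathbf m}{r(r-1)}.
\end{equation}

Next take $B=|W|^r$ with $W=(U,V-V(x,t))$. Since $W$ is harmonic and $|W|\ge U$,
\[0\le\Delta B\le r|W|^{r-2}|\nabla W|^2\le2U^{r-2}\big(2|\nabla U|^2+|\nabla_zV|^2\big).\]
Also $B(x,t)=U(x,t)^r\le\mathbf m$. By \eqref{green} and \eqref{LP} it therefore suffices to prove
\begin{equation}\label{I}
I:=\cG_t\big(U^{r-2}|\nabla_zV|^2\big)\le C_r\mathbf m.
\end{equation}

Let $\Psi_s=(U^{r-2}|\nabla_zU|^2)(\cdot,s)$. Apply Lemma \ref{grad} first with $g=b=f$, and then with $g=\nabla_zU(\cdot,s)$ and $b=U(\cdot,s)$. This gives
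\begin{equation}\label{Psi}
\Psi_s\le C_rs^{-2}P_s(f^r),\qquad(U^{r-2}|\nabla_z^2U|^2)(\cdot,2s)\le C_rs^{-2}P_s\Psi_s.
\end{equation}
Put $\alpha=(r-1)/2$. We have $\nabla_zV(\cdot,y)=\int_y^\infty\nabla_z^2U(\cdot,s)\,ds$, so by Cauchy--Schwarz
\[|\nabla_zV(\cdot,y)|^2\le\frac{y^{-\alpha}}\alpha\int_y^\infty s^{1+\alpha}|\nabla_z^2U(\cdot,s)|^2\,ds.\]
By \eqref{mono}, $U(\cdot,y)^{r-2}\le(s/y)^{1-2\alpha}U(\cdot,s)^{r-2}$ for $s\ge y$. With \eqref{Psi} we obtain
\[(U^{r-2}|\nabla_zV|^2)(\cdot,y)\le C_r\,y^{\alpha-1}\int_{y/2}^\infty s^{-\alpha}P_s\Psi_s\,ds.\]
Consequently
\[I\le C_r\int_0^\infty s^{-\alpha}\int_0^{2s}y^{\alpha-1}\int_{|t-y|}^{t+y}P_{\rho+s}\Psi_s(x)\,d\rho\,dy\,ds.\]
We split the outer integral at $s=t/8$.

For $s\ge t/8$, the first bound in \eqref{Psi} gives $P_{\rho+s}\Psi_s(x)\le C_rs^{-2}\mathbf m$. The $\rho$-interval has length at most $2t$. So this part is at most $C_r\mathbf m\,t\int_{t/8}^\infty s^{-2}ds\le C_r\mathbf m$.

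For $s<t/8$ put $\tau=t/2$. Here $y\le t/4$, and the $\rho$-interval has length $2y$ and lies in $[\frac34t,\frac54t]$. So $P_{\rho+s}\le3P_{\tau+s}$ by \eqref{mono}, and this part is at most
\[C_r\int_0^{\tau/4}s\,P_{\tau+s}\Psi_s(x)\,ds.\]
For $s\le\tau/4$, \eqref{mono} also gives $\frac12\int_{\tau-s}^{\tau+s}P_\rho\,d\rho\ge\frac s2P_{\tau+s}$. The last integral is therefore at most $2\cG_\tau(U^{r-2}|\nabla U|^2)$, which is bounded by \eqref{LP}. This proves \eqref{I}.
\end{proof}

\subsection{Proof of Theorem \ref{cf}}

We may assume that $f\not\equiv0$ and that the right hand side is finite. Suppose first that $f\ge0$, and put $h=\vec Rf$. Up to constants depending on $f$ and $n$, we have $|h|\lesssim(1+|x|)^{-n}\lesssim Mf\le M_rf$. Thus $h\in L^q_w$, and only this qualitative fact will be used.

Theorem \ref{max} with exponent $p+1$ gives, for all measurable $S$,
\begin{equation}\label{taub}
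w(\{M1_S\ge\tfrac12\})\le\kappa\,w(S),\qquad\kappa=C_pK_p(w)\ge1.
\end{equation}
By Proposition \ref{osc}, the function $O=C_rM_rf$ satisfies $P_t|h-P_th(x)|(x)\le O(x)$ for all $x$ and $t$. For $0<\varepsilon\le\frac14$ and $\Lambda>0$ let
\[S_\Lambda=\{(1-2\varepsilon)\Lambda\le|h|\le(1+2\varepsilon)\Lambda\}.\]

Suppose that $|h(x)|>\Lambda$ and $O(x)\le\varepsilon\Lambda$. The function $t\mapsto|P_th(x)|$ is continuous. It tends to $|h(x)|$ at $0$ and to $0$ at infinity, so it equals $\Lambda$ at some $t$. For that $t$, Chebyshev's inequality gives $P_t1_{S_\Lambda}(x)\ge\frac12$. Hence, by \eqref{taub},
\[w(\{|h|>\Lambda\})\le w(\{O>\varepsilon\Lambda\})+\kappa\,w(S_\Lambda).\]
Integrating against $q\Lambda^{q-1}d\Lambda$ yields
\[\int|h|^qw\le\varepsilon^{-q}\int O^qw+\kappa\big((1-2\varepsilon)^{-q}-(1+2\varepsilon)^{-q}\big)\int|h|^qw.\]
The last coefficient is at most $q2^{q+3}\kappa\varepsilon$. We take $\varepsilon=(q2^{q+4}\kappa)^{-1}$ and absorb that term. This proves the theorem for $f\ge0$.

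For real $f$, choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the support of $f$. Put $f_\eta=\chi\sqrt{f^2+\eta^2}$. Then $f$ is the difference of the nonnegative test functions $f_\eta+f$ and $f_\eta$, both at most $2|f|+\eta\chi$. Since $M_r\chi\lesssim(1+|x|)^{-n/r}\lesssim M_rf$, we have $M_r\chi\in L^q_w$ and can let $\eta\to0$. Complex $f$ are split into real and imaginary parts.\qed

\section{Necessity}

The idea is to average modulations of $\vec R$ so as to produce a positive kernel.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $N=\|\vec R\|_{L^p_w}<\infty$. For $a\in\R^n$ and $f\in C_c^\infty$ put
\[T_af(x)=e^{ia\cdot x}\,a\cdot\vec R\big(e^{-ia\cdot(\cdot)}f\big)(x).\]
Then $\|T_af\|_{L^p_w}\le|a|N\|f\|_{L^p_w}$, and
\[T_af(x)=-c_n\int\frac{a\cdot z}{|z|^{n+1}}\big(e^{ia\cdot z}f(x-z)-1_{\{|z|<1\}}f(x)\big)\,dz.\]
This integral converges absolutely, with a bound quadratic in $|a|$. We may therefore set $a=G/\rho$ and take expectations under the integral. Since $\E a=0$ and $\E[ae^{ia\cdot z}]=i\rho^{-2}ze^{-|z|^2/2\rho^2}$, the operator $i\,\E T_a$ is convolution with
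\[c_n\rho^{-2}|z|^{1-n}e^{-|z|^2/2\rho^2}.\]
The integral of this kernel is
\[\frac{c_n|S^{n-1}|}\rho\sqrt{\frac\pi2}=\frac{\sqrt2\,\Gamma(\frac{n+1}2)}{\rho\,\Gamma(\frac n2)}=\E|a|.\]
So the kernel equals $(\E|a|)k_\rho$, where $k$ is the radial probability density whose radius is distributed as $|\gamma|$.

By Minkowski's inequality, $\|k_\rho*f\|_{L^p_w}\le N\|f\|_{L^p_w}$. By density and Fatou's lemma this extends to all $f\in L^p_w$. The density $k$ gives mass more than $\frac12$ to $\{\frac18\le|z|\le2\}$. Lemma \ref{kernels} then yields $\|P_t\|_{L^p_w}\le8N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
If $q>p(\cW)$, Lemma \ref{marc} bounds $K_p$ on $\cW$ for some $p<q$. Theorems \ref{main}(b) and \ref{max} then apply. Conversely, a uniform bound for $\vec R$ on $L^q_w$ bounds $K_q$ on $\cW$ by Theorem \ref{main}(a), and a uniform bound for $M$ does so trivially. Chebyshev's inequality then gives \eqref{sets} with exponent $q$, so $q\ge p(\cW)$.
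\end{proof}

\section{Comparison with the classical and the Poisson characteristic}

\begin{proof}[Proof of Theorem \ref{comp}]
(a) Let $\sigma=w^{-1/(p-1)}$, and let $k$ be an even probability density such that $(k*w)(k*\sigma)^{p-1}\le Q$ everywhere. By the inequalities of Jensen and H\"older,
\[\int|k*k*f|^pw\le\int|k*f|^p\,(k*w)\le\int\big(k*(|f|^pw)\big)(k*\sigma)^{p-1}(k*w)\le Q\int|f|^pw.\]
The choice $k=P_{t/2}$ gives $K_p(w)\le\tilde Q_p(w)$.

Now let $k$ be the normalized indicator of the unit ball. The same inequality shows that each dilate of $k*k$ has norm at most $Q_p(w)^{1/p}$. Under the density $k*k$ we have $|z|\le2$ and $\E|z|^2=\frac{2n}{n+2}\ge\frac23$. So the annulus $\{\frac18\le|z|\le2\}$ has mass at least $\frac1{10}$, and Lemma \ref{kernels} gives $K_p(w)\le40^pQ_p(w)$.

For the converse, let $B$ be a ball of radius $t$. For $f\ge0$ we have $\langle f\rangle_B\le C_nP_tf$ on $B$. Testing on $f=\min(\sigma,j)1_B$ and letting $j\to\infty$ gives $Q_p(w)\le C_{n,p}K_p(w)$.

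(b) The kernel $P_t$ is radial, so $P_tu\le u$ and $P_tv\le v$. By H\"older's inequality, $|P_tf|^p\le v^{p-1}P_t(|f|^pv^{1-p})$. Therefore
\[\int|P_tf|^puv^{1-p}\le\int u\,P_t(|f|^pv^{1-p})\le\int|f|^puv^{1-p}.\qedhere\]
\end{proof}

For $n\ge3$, part (b) applies to the Newtonian potentials $u,v$ of arbitrary nonzero finite positive measures. The norm of $\vec R$ on $L^q_w$ with $w=uv^{1-p}$ is then bounded in terms of $p$ and $q>p$ alone.

Power weights already show how much larger the class is than the usual ones. Let $w=|x|^{\alpha n}$ with $0<\alpha<q-1$, and fix $p\in(\alpha+1,q)$. For large $n$ the function $|x|^{-\alpha n/(p-1)}$ is superharmonic. Hence $K_p(w)=1$, and $\|\vec R\|_{L^q_w}$ stays bounded as $n\to\infty$.

Yet for every $s>1$ we have $\tilde Q_s(w)=\infty$ once $\alpha n\ge1$, and $Q_s(w)\to\infty$. To see the latter, let $B$ be the ball of radius $1$ around a unit vector $e$. The mean of $|x|^2$ on $B$ is at most $2$, so Jensen's inequality gives $\langle w^{-1/(s-1)}\rangle_B^{s-1}\ge2^{-\alpha n/2}$. Write $x=e+y$. For large $n$, the conditions $|y|^2\ge1-n^{-1/2}$ and $e\cdot y\ge n^{-1/2}$ hold on a fixed fraction of $B$, and there $|x|^2\ge2+n^{-1/2}$. Thus
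\[Q_s(w)\ge C^{-1}\Big(1+\frac1{2\sqrt n}\Big)^{\alpha n/2}.\]

\section{Remarks on the Hardy--Littlewood maximal function}\label{balls}

Let $B_\rho f(x)$ be the mean of $f$ over the ball with center $x$ and radius $\rho$, and let $M_Bf=\sup_\rho B_\rho|f|$. The same characteristic governs $M_B$, if we leave room in the power of the weight instead of the exponent.

\begin{theorem}\label{HL}
Let $1<p,s<\infty$, and suppose that $w^s$ is a weight. Then
\[K_p(w)^{1/p}\le\|M_B\|_{L^p_w}\le C_{p,s}K_p(w^s)^{1/(sp)}.\]
\end{theorem}

We use the interpolation theorem of Stein and Weiss \cite{SW}. If a linear operator has norm $N_i$ on $L^{p_i}_{w_i}$ for $i=0,1$, and $0<\vartheta<1$, then it has norm at most $N_0^{1-\vartheta}N_1^\vartheta$ on $L^p_w$, where
\[\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1},\qquad w^{1/p}=w_0^{(1-\vartheta)/p_0}w_1^{\vartheta/p_1}.\]
Maximal operators are linearized before it is applied. The use of the Mellin transform below follows Cowling and Mauceri \cite{CM}.

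\begin{proof}
The first inequality holds because $P_t$ is an average of the $B_\rho$. For the second, put $K=K_p(w^s)$. Interpolate the bound for $P_t$ on $L^p_{w^s}$ with its contractivity on $L^1$, staying close to the first space. This gives $p_1<p$ and $s_1>1$, depending only on $p$ and $s$, such that $K_{p_1}(w^{s_1})\le K^{s_1/s}$. By Theorem \ref{max},
\begin{equation}\label{Mbump}
\|M\|_{L^p_{w^{s_1}}}\le C_{p,s}K^{s_1/(sp)}.
\end{equation}
Theorem \ref{max} also bounds $M$ on the unweighted spaces. Interpolating again, we get $\|M\|_{L^p_w}\le C_{p,s}K^{1/(sp)}$. Since $M_B\le C_nM$, this settles the dimensions below any $n_0=n_0(p,s)$.

Let $n\ge n_0$. Take a Schwartz function $\psi$ on $\R$ with $\hat\psi=1$ on $[-1,1]$, and put
\[B_\rho^j=\int B_{\rho e^a}\,2^j\psi(2^ja)\,da,\qquad D_jf=\sup_\rho|B_\rho^{j+1}f-B_\rho^jf|.\]
For $0\le f\in C_c^\infty$ we have $M_Bf\le\sup_\rho|B^0_\rho f|+\sum_{j\ge0}D_jf$. Note that $|\psi(2^ja)|\le C(1+a^2)^{-1}$. Lemma \ref{kernels}, with a Cauchy variable $\xi$ and $k=P_1$, therefore gives
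\begin{equation}\label{Dj}
\sup_\rho|B_\rho^jf|+D_jf\le C2^jMf.
\end{equation}

The multiplier of $B_1$, as a function of $\log|\xi|$, has a Fourier transform $\mu$ that is given for $\tau\ne0$ by the Mellin transform of the Bessel function:
\[|\mu(\tau)|=\frac{|\Gamma(i\tau/2)|\,\Gamma(\frac n2+1)}{2\,|\Gamma(\frac n2+1+i\tau/2)|}.\]
This decreases with $n$, because $\Gamma(x)^2/|\Gamma(x+iy)|^2=\prod_{l\ge0}(1+y^2/(x+l)^2)$. Stirling's formula gives $|\mu(\tau)|\le C_{n_0}|\tau|^{-1-n_0/2}$ for $|\tau|\ge1$. By Fourier inversion in $\log|\xi|$,
\[D_jf\le C\int_{|\tau|\ge2^j}|\mu(\tau)|\,|A^{i\tau}f|\,d\tau.\]
Hence $\|D_j\|_{L^2}\le C_{n_0}2^{-jn_0/2}$.

Put $d=2/(s_1-1)$. Interpolate the last bound with the unweighted bounds that follow from \eqref{Dj}. For a suitable $n_0(p,s)$ we get $\|D_j\|_{L^p}\le C_{p,s}2^{-jd}$. A final interpolation with \eqref{Mbump} and \eqref{Dj} gives
\[\|D_j\|_{L^p_w}\le C_{p,s}2^{-j/s_1}K^{1/(sp)}.\]
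We sum over $j$, and pass to general $f$ by density.
\end{proof}

\section{Sharpness at $q=p$}

\begin{proof}[Proof of Theorem \ref{endpoint}]
We have $w=v^{1-p}$ with $v=|x|^{2-n}$. So $K_p(w)=1$ by Theorem \ref{comp}(b).

Let $\beta=n-2/p'\in(1,n)$ and $f=|x|^{-\beta}$, so that $f^pw=|x|^{-n}$. The Fourier transform of $|x|^{-\beta}$ is $2^{n-\beta}\pi^{n/2}\Gamma(\frac{n-\beta}2)\Gamma(\frac\beta2)^{-1}|\xi|^{\beta-n}$. Computing $A^{-1}f$ from this formula and differentiating, we find $|\vec Rf|=\kappa f$ with
\[\kappa=\frac{\Gamma(1/p')}{\Gamma(1/p'+\frac12)}\cdot\frac{\Gamma(\frac{\beta+1}2)}{\Gamma(\frac\beta2)}.\]
By the log-convexity of $\Gamma$, the first factor is at least $\Gamma(1)/\Gamma(\frac32)>1$ and the second is at least $\sqrt{(\beta-1)/2}$. Thus $\kappa\ge\sqrt{(n-3)/2}$.

Let $f_N$ be $f$ multiplied by a smooth cutoff with values in $[0,1]$, equal to $1$ on $\{N^{-1}\le|x|\le N\}$ and supported in $\{(2N)^{-1}\le|x|\le2N\}$. For $L\ge2$ and $L/N\le|x|\le N/L$, the size of the kernel gives
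\[|\vec R(f-f_N)(x)|\le C_{n,p}\big(L^{\beta-n}+L^{-\beta}\big)f(x).\]
The integral of $|x|^{-n}$ over this annulus and its integral over the support of $f_N$ have a ratio tending to $1$ as $N\to\infty$. Letting first $N$ and then $L$ tend to infinity, we obtain $\|\vec R\|_{L^p_w}\ge\kappa$.
\end{proof}

Together with Theorem \ref{main}(b), this example shows that a bound for $K_p(w)$ does not imply a dimension-free bound for any $K_{p-\varepsilon}(w)$. We do not know whether a bound for $\|\vec R\|_{L^p_w}$ does. A positive answer would settle the one exponent that Corollary \ref{char} leaves undecided.

\begin{thebibliography}{99}

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, Riesz transform on manifolds and heat kernel regularity, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

\bibitem{CF} R. Coifman, C. Fefferman, Weighted norm inequalities for maximal functions and singular integrals, Studia Math. 51 (1974).

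\bibitem{CoF} A. C\'ordoba, C. Fefferman, A weighted norm inequality for singular integrals, Studia Math. 57 (1976).

\bibitem{CM} M. Cowling, G. Mauceri, On maximal functions, Rend. Sem. Mat. Fis. Milano 49 (1979).

\bibitem{CS} A. Criado, F. Soria, On the dimension dependence of some weighted inequalities, arXiv:1312.4761.

\bibitem{Da} K. Dahmani, Sharp dimension free bound for the Bakry--Riesz vector, arXiv:1611.07696.

\bibitem{DKP} K. Domelevo, C. Kriegler, S. Petermichl, $H^\infty$ calculus for submarkovian semigroups on weighted $L^2$ spaces, Math. Ann. 381 (2021).

\bibitem{DPW} K. Domelevo, S. Petermichl, J. Wittwer, A linear dimensionless bound for the weighted Riesz vector, arXiv:1501.07880.

\bibitem{DV} J. Duoandikoetxea, L. Vega, Spherical means and weighted inequalities, J. London Math. Soc. 53 (1996).

\bibitem{FS} C. Fefferman, E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972).

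\bibitem{HMW} R. Hunt, B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, Trans. Amer. Math. Soc. 176 (1973).

\bibitem{Hy} T. Hyt\"onen, The sharp weighted bound for general Calder\'on--Zygmund operators, Ann. of Math. 175 (2012).

\bibitem{JM} M. Junge, T. Mei, BMO spaces associated with semigroups of operators, Math. Ann. 352 (2012).

\bibitem{MT} F. J. Mart\'in-Reyes, A. de la Torre, The dominated ergodic estimate for mean bounded, invertible, positive operators, Proc. Amer. Math. Soc. 104 (1988).

\bibitem{Mu} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972).

\bibitem{OSS} Y. Ouyang, D. Spector, C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.

\bibitem{Pe} S. Petermichl, The sharp weighted bound for the Riesz transforms, Proc. Amer. Math. Soc. 136 (2008).

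\bibitem{PV} S. Petermichl, A. Volberg, Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular, Duke Math. J. 112 (2002).

\bibitem{SZ} L. Slavin, P. Zatitskii, Dimension-free estimates for semigroup BMO and $A_p$, arXiv:1908.02602.

\bibitem{St2} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood--Paley Theory, Princeton University Press, 1970.

\bibitem{St1} E. M. Stein, Some results in harmonic analysis in $\R^n$, for $n\to\infty$, Bull. Amer. Math. Soc. 9 (1983).

\bibitem{St3} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.

\bibitem{SW} E. M. Stein, G. Weiss, Interpolation of operators with change of measures, Trans. Amer. Math. Soc. 87 (1958).

\bibitem{Str} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, Indiana Univ. Math. J. 28 (1979).

\end{thebibliography}

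\end{document}
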